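\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\NChow}{\mathrm{NChow}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title[Intermediate Jacobians via Grothendieck groups]{Semi-orthogonal components and polarized intermediate Jacobians via Grothendieck groups}
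\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the derived categories of two smooth complex projective varieties share a semi-orthogonal component, through a functor of Fourier-Mukai type. Using noncommutative motives, Bernardara and Tabuada obtained a morphism $\tau$, up to isogeny, between the algebraic intermediate Jacobians. They gave criteria for $\tau$ to be split injective, invertible, and compatible with principal polarizations. We give a short proof of these results. Because the Abel-Jacobi map is onto, the required identities can be checked on the Grothendieck group. The original hypothesis on the canonical bundle is not needed. Neither is the hypothesis on intersection pairings, when the complements have full exceptional collections. In the polarized case we also show that $\tau$ is a genuine homomorphism if the odd cohomology below the middle degree is torsion-free, as it always is in dimension at most three.
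\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Since the work of Clemens-Griffiths \cite{CG}, the polarized intermediate Jacobian has been a basic tool in birational geometry. Bernardara-Tabuada \cite{BT} showed that it can often be recovered from a single component of the derived category. Their proof lifts Fourier-Mukai functors and their adjunctions to dg categories, and then passes through noncommutative motives. This raises the following question.

\smallskip
{\bf Question:} {\it Is it enough to know what these functors do to objects?}
\smallskip

We show that it is, and that this gives a much shorter proof.

\subsection*{Algebraic intermediate Jacobians}
Let $X$ be a smooth complex projective variety of dimension $d_X$, and let $A^i(X)\subset CH^i(X)$ be the subgroup of algebraically trivial classes. The Abel-Jacobi map $AJ$ sends $A^{i+1}(X)$ onto an abelian subvariety $J^i_a(X)$ of the Griffiths Jacobian of $H^{2i+1}(X,\bbZ)$. Set
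$$J_a(X):=\prod_{i=0}^{d_X-1}J^i_a(X)\,,\qquad N(X):=\sum_{C,\gamma}\gamma_*H^1(C,\bbQ)\subset H^{\mathrm{odd}}(X,\bbQ)\,,$$
where $C$ runs over smooth projective curves and $\gamma$ over $CH^*(C\times X)_\bbQ$. The space $N(X)$ is graded and carries the pairing
\begin{equation}\label{eq:pairing}
N(X)\times N(X)\longrightarrow\bbQ\,,\qquad (v,w)\mapsto\int_Xv\cup w\,.
\end{equation}
Its complexification is the direct sum of the de Rham pairings considered in \cite[\S1]{BT}. Its non-degeneracy would follow from the standard conjectures.

\subsection*{Categorical data}
Let $X$ and $Y$ be two such varieties, and let $p$ and $q$ be the projections of $X\times Y$ onto $X$ and $Y$. We fix semi-orthogonal decompositions\footnote{As in the examples of \cite{BT}, our convention is that $\Hom(\cT^\perp,\cT)=0$. For the opposite convention, replace the right adjoint of $\Phi$ below by the left adjoint, whose kernel is $\cE^\vee\otimes q^*\omega_Y[d_Y]$.}
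$$\perf(X)=\langle\cT_X,\cT_X^\perp\rangle\,,\qquad\perf(Y)=\langle\cT_Y,\cT_Y^\perp\rangle$$
and a triangulated equivalence $\phi:\cT_X\to\cT_Y$. Write $P_X$ for the projection onto $\cT_X$. As in \cite{BT}, we assume that $\Phi:=\phi\circ P_X:\perf(X)\to\perf(Y)$ is of Fourier-Mukai type:
$$\Phi\simeq q_*(p^*(-)\otimes\cE)\qquad\text{for some }\cE\in\perf(X\times Y)\,.$$
The hypotheses of \cite{BT} on the complements are phrased in terms of the Jacobian functor $\bJ$ of Marcolli-Tabuada \cite{MT}, applied to the induced dg enhancements $\cT_X^{\perp,\dg}$ and $\cT_Y^{\perp,\dg}$. We use $\bJ$ only to interpret these hypotheses; see \S\ref{sec:J}.

\subsection*{Earlier work}
The passage from Fourier-Mukai kernels to correspondences is standard; see Orlov \cite{Orlov}. Bernardara-Bolognesi \cite{BB1,BB2} combined it with Beauville's incidence polarization \cite{Beauville} to treat a curve $X$ and a threefold $Y$. For derived equivalences, Achter, Casalaina-Martin and Vial \cite[Prop.~2.1]{ACMV} deduced an isogeny $J_a(X)\to J_a(Y)$ directly from the functoriality of the Abel-Jacobi map. Their argument is the closest to ours, but it does not treat semi-orthogonal components or polarizations. Perry \cite[\S5]{Perry} attached intermediate Jacobians to admissible subcategories, using Hochschild homology and Blanc's topological $K$-theory. He obtained isomorphisms of principally polarized abelian varieties when the odd integral cohomology vanishes below the middle degree.

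Our simplification is Lemma~\ref{lem:key}, together with the test against curves in Lemma~\ref{lem:negligible}. These replace three steps of \cite[\S9]{BT}: the dg enhancement of $\Phi$, the lifting of the adjunction unit to the Morita homotopy category, and the comparison theorem $\bJ(\perf^\dg(X))\simeq J_a(X)$ of \cite{MT}. The sign computation in \S\ref{sec:proof2} is a cohomological form of the one in \cite[\S11]{BT}, freed from numerical motives and from the Bondal-Orlov reconstruction theorem. The lattice argument in \S\ref{sec:remaining} is Perry's, carried out in classical $K$-theory.

\section{Statement of results}
Let $\Ab(\bbC)_\bbQ$ be the category of complex abelian varieties with morphism groups $\Hom(A,B)\otimes\bbQ$. Call $\cT_X^\perp$ {\em negligible} if at least one of the following holds:
\begin{itemize}
\item[(a)] $\bJ(\cT_X^{\perp,\dg})=0$ and the pairing \eqref{eq:pairing} of $X$ is non-degenerate;
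\item[(b)] $\cT_X^\perp$ has a full exceptional collection.
\end{itemize}
Condition (a) is the hypothesis of \cite{BT}, so the next result contains \cite[Thm.~2.2]{BT}.

\begin{theorem}\label{thm:1}
Let $X$ and $Y$ be equipped with the categorical data of \S\ref{sec:intro}.
\begin{itemize}
\item[(i)] The correspondence $\ch(\cE)\cdot p^*\Td(X)$ induces a morphism $\tau:J_a(X)\to J_a(Y)$ in $\Ab(\bbC)_\bbQ$, which depends only on $\Phi$.
\item[(ii)] If $\cT_X^\perp$ is negligible, then $\tau$ is split injective.
\item[(iii)] If $\cT_X^\perp$ and $\cT_Y^\perp$ are negligible, then $\tau$ is an isomorphism.
\end{itemize}
\end{theorem}

The second theorem concerns the following varieties. The terms in item (ii) are recalled in \S\ref{sec:pol}.

\begin{definition}[{\cite[Def.~2.3]{BT}}]\label{def:vere}
A variety $X$ of dimension $2n+1$ is {\em verepresentable} if:
\begin{itemize}
\item[(i)] $A^{i+1}(X)=0$ for all $i\neq n$;
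\item[(ii)] $A^{n+1}(X)$ has an algebraic representative with an incidence polarization;
\item[(iii)] $AJ:A^{n+1}(X)\to J^n_a(X)$ is bijective after tensoring with $\bbQ$.
\end{itemize}
\end{definition}

In this case $J_a(X)$ reduces to $J(X):=J^n_a(X)$, and the incidence polarization is a principal polarization $\theta_X$ of $J(X)$; see Lemma~\ref{lem:theta}. The next result is \cite[Thm.~2.4]{BT} without the assumption that $\omega_X$ is ample, antiample, or trivial.

\begin{theorem}\label{thm:2}
In the situation of Theorem~\ref{thm:1}(ii), suppose that $X$ and $Y$ are verepresentable. Then the split injective morphism $\tau:J(X)\to J(Y)$ satisfies $\tau^*\theta_Y=\theta_X$. If also $\bJ(\cT_Y^{\perp,\dg})=0$, then $\tau$ is an isomorphism.
\end{theorem}

Here, as in \cite{BT}, the morphism $\tau$ is constructed in $\Ab(\bbC)_\bbQ$. For applications of Torelli type one also needs it to have no denominators.

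\begin{proposition}\label{prop:integral}
In the situation of Theorem~\ref{thm:2}, suppose that $H^k(X,\bbZ)$ is torsion-free for all odd $k<d_X$, and likewise for $Y$. Then $\tau$ is a homomorphism of abelian varieties, and it gives an isomorphism $J(Y)\simeq J(X)\times B$ of principally polarized abelian varieties. If $\bJ(\cT_Y^{\perp,\dg})=0$, then $B=0$.
\end{proposition}

The torsion hypothesis holds for all curves and threefolds, and for complete intersections by the Lefschetz hyperplane theorem. In particular it holds for the cubic threefolds, quartic double solids and intersections of quadrics of \cite[\S3]{BT}.

\begin{remark}
In \cite{BT}, $\tau$ is treated as a homomorphism by appeal to \cite[Lemma~10.5]{BT}, which says that every morphism in $\Ab(\bbC)_\bbQ$ between two given polarized abelian varieties is the class of a homomorphism. This fails for $\frac12\mathrm{id}$. It fails even for isometries, such as $(3+4i)/5$ on $\bbC/\bbZ[i]$. If \cite[Thm.~2.4]{BT} is read as also asserting integrality, then we prove that further assertion only under the hypothesis of Proposition~\ref{prop:integral}. Neither our argument nor that of \cite{BT} settles the remaining case, in which $X$ or $Y$ has dimension at least five and has torsion in an odd degree below the middle.
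\end{remark}

\medbreak\noindent\textbf{Notations:} Varieties and curves are smooth, projective and connected over $\bbC$, and functors are derived. We write $\gamma^t$ for the transpose of a correspondence $\gamma$. References to \cite{BT} follow the numbering of the arXiv version.

\section{Background on kernels and Abel-Jacobi maps}\label{sec:AJ}
Everything in this section is classical.

\subsection*{Kernels}
A {\em kernel} from $X$ to $Y$ is a class $e\in K_0(X\times Y)_\bbQ$. Kernels compose by convolution, and $e$ induces the map $e_K:K_0(X)_\bbQ\to K_0(Y)_\bbQ$, $x\mapsto q_*(p^*x\cdot e)$. By Grothendieck-Riemann-Roch \cite[\S15.2]{Fulton}, the rule
$$e\mapsto\ch(e)\cdot p^*\Td(X)$$
is a bijection from kernels onto $CH^*(X\times Y)_\bbQ$ that respects composition. Moreover, the isomorphism $\ch:K_0(-)_\bbQ\simeq CH^*(-)_\bbQ$ carries $e_K$ to the action of this correspondence. We identify kernels with correspondences in this way, and write $e_*$ for the action on Chow groups or on cohomology. For any correspondence $\gamma$ from $X$ to $Y$, the projection formula gives
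\begin{equation}\label{eq:transpose}
\int_Y\gamma_*v\cup w=\int_Xv\cup\gamma^t_*w\,.
\end{equation}

\subsection*{Abel-Jacobi maps}
We refer to \cite{Lieberman} and \cite[\S2.3]{Vial}. An integral correspondence preserves algebraic triviality. Its action on odd cohomology induces homomorphisms of Griffiths Jacobians that commute with $AJ$. By linearity, every kernel $e$ therefore defines a morphism $J_a(e):J_a(X)\to J_a(Y)$ in $\Ab(\bbC)_\bbQ$ such that
\begin{equation}\label{eq:AJ}
J_a(e)\circ AJ=AJ\circ e_*\qquad\text{as maps }A^*(X)_\bbQ\to J_a(Y)(\bbC)\otimes\bbQ\,.
\end{equation}
Algebraically trivial cycles come from degree zero divisors on curves. Hence $J_a(X)$ is a sum of images of Jacobians of curves, and $H_1(J_a(X),\bbQ)=N(X)$. On this space $J_a(e)$ acts as $e_*$. A morphism in $\Ab(\bbC)_\bbQ$ is determined by its action on $H_1(-,\bbQ)$, and we use the same letter for both. In particular $e\mapsto J_a(e)$ is a $\bbQ$-linear functor.

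\section{Background on the Jacobian functor}\label{sec:J}
The functor $\bJ$ goes from the category $\NChow(\bbC)_\bbQ$ of noncommutative Chow motives to $\Ab(\bbC)_\bbQ$. We need only three facts, which underlie the definition of $\bJ(\cT_X^{\perp,\dg})$.
\begin{itemize}
\item[(J1)] The morphisms $\perf^\dg(X)\to\perf^\dg(Y)$ in $\NChow(\bbC)_\bbQ$ are the kernels from $X$ to $Y$, composed by convolution \cite[\S8.3]{Toen}.
\item[(J2)] The two inclusions induce $\cT_X^\dg\oplus\cT_X^{\perp,\dg}\simeq\perf^\dg(X)$ in $\NChow(\bbC)_\bbQ$ \cite[Thm.~6.3]{Tabuada}.
\item[(J3)] For a kernel $g$ between curves, $\bJ(g)$ is by construction the morphism of Jacobians given by the $H^1$-part of $g$ \cite[\S4]{MT}. So $\bJ(g)=0$ implies that $g_*=0$ on $H^1$.
\end{itemize}
Let $e_X$ be the projector onto the second summand in (J2). It is a kernel from $X$ to $X$ which factors through $\cT_X^{\perp,\dg}$. It acts on $K_0(X)_\bbQ=K_0(\cT_X)_\bbQ\oplus K_0(\cT_X^\perp)_\bbQ$ as the second projection, so that $(1-e_X)_K[F]=[P_XF]$ for every $F\in\perf(X)$.

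\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
\begin{lemma}\label{lem:key}
Let $e$ be a kernel from $X$ to $Y$. If $e_K$ has finite rank, then $J_a(e)=0$. In particular, $J_a(e)$ depends only on $e_K$.
\end{lemma}
\begin{proof}
Choose a nonzero multiple of $J_a(e)$ which is a homomorphism, and let $B\subset J_a(Y)$ be its image. Since $AJ$ maps onto $J_a(X)$, formula \eqref{eq:AJ} shows that $B(\bbC)\otimes\bbQ=AJ(e_*A^*(X)_\bbQ)$. This space is finite-dimensional over $\bbQ$. It is also isomorphic to $(\bbR/\bbQ)^{2\dim B}$, so $B=0$. For the last claim, apply this to the difference of two kernels.
\end{proof}

\begin{lemma}\label{lem:negligible}
If $\cT_X^\perp$ is negligible, then $J_a(e_X)=0$.
\end{lemma}
\begin{proof}
In case (b) the space $K_0(\cT_X^\perp)_\bbQ$ is finite-dimensional, and Lemma~\ref{lem:key} applies.

In case (a), let $\gamma$ and $\delta$ be correspondences to $X$ from curves $C$ and $D$. The kernel $g:=\delta^t\circ e_X\circ\gamma$ from $C$ to $D$ factors through $\cT_X^{\perp,\dg}$, so $\bJ(g)=0$. By \eqref{eq:transpose} and (J3),
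$$\int_X(e_X)_*\gamma_*a\cup\delta_*b=\int_Dg_*a\cup b=0\qquad\text{for }a\in H^1(C,\bbQ),\ b\in H^1(D,\bbQ)\,.$$
Thus $(e_X)_*N(X)$ is a subspace of $N(X)$ which is orthogonal to $N(X)$. It vanishes because \eqref{eq:pairing} is non-degenerate.
\end{proof}

We can now prove the theorem. Set $\tau:=J_a([\cE])$. By Lemma~\ref{lem:key} it depends only on $\Phi$, which gives item (i).

The right adjoint $\Psi$ of $\Phi$ is the Fourier-Mukai functor given by $\cE_R:=\cE^\vee\otimes p^*\omega_X[d_X]$; see \cite[Prop.~5.9]{Huybrechts}. Regard $[\cE_R]$ as a kernel from $Y$ to $X$, and set $\sigma:=J_a([\cE_R])$. For $F,G\in\perf(X)$ we have, naturally in $G$,
$$\Hom(G,\Psi\Phi F)\simeq\Hom(\Phi G,\Phi F)\simeq\Hom(P_XG,P_XF)\simeq\Hom(G,P_XF)\,.$$
Hence $\Psi\Phi F\simeq P_XF$. The kernels $[\cE_R]\circ[\cE]$ and $1-e_X$ therefore have the same action on $K_0(X)_\bbQ$, and Lemma~\ref{lem:key} gives
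$$\sigma\tau=1-J_a(e_X)\,.$$
If $\cT_X^\perp$ is negligible, then $\sigma\tau=1$ by Lemma~\ref{lem:negligible}. This gives item (ii).

Every object of $\cT_Y$ is isomorphic to some $\Phi F$, and $\Phi\Psi\Phi F\simeq\Phi P_XF\simeq\Phi F$. So $(1-[\cE]\circ[\cE_R])\circ(1-e_Y)$ acts as zero on $K_0(Y)_\bbQ$, and Lemma~\ref{lem:key} gives
$$(1-\tau\sigma)(1-J_a(e_Y))=0\,.$$
If $\cT_Y^\perp$ is negligible, then $\tau\sigma=1$ by Lemma~\ref{lem:negligible}. This gives item (iii). \qed

\section{Polarizations}\label{sec:pol}
Let $X$ have dimension $2n+1$. We recall the notions of Beauville \cite[\S\S3.2, 3.4]{Beauville} used in Definition~\ref{def:vere}, and check the familiar fact that the incidence polarization is the cup product, up to sign.

\subsection*{Algebraic representatives}
A {\em family} is a variety $T$ with a class $z\in CH^{n+1}(T\times X)$ whose fibers $z_t$ are algebraically trivial. It defines a map $f_z:T\to A^{n+1}(X)$, $t\mapsto z_t$. A homomorphism $G$ from $A^{n+1}(X)$ to an abelian variety $A$ is {\em regular} if every $G\circ f_z$ is a morphism. For example, $AJ$ is regular. The pair $(A,G)$ is an {\em algebraic representative} if $G$ is regular and every regular homomorphism is $u\circ G$ for a unique homomorphism $u$ of abelian varieties.

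\subsection*{Incidence polarizations}
A {\em divisorial self correspondence} $\theta$ of $T$ is a divisor class on $T\times T$, modulo pull-backs from the factors. We identify it with the bilinear form $\theta(a,b):=\int_T\theta_*a\cup b$ on $H_1(T,\bbQ)=H^{2d_T-1}(T,\bbQ)$. This form determines $\theta$ and is compatible with pull-backs. A polarization of an abelian variety $A$ is such a correspondence, and it is principal exactly when the form is unimodular on $H_1(A,\bbZ)$. Note that forms can be pulled back along morphisms of $\Ab(\bbC)_\bbQ$.

A principal polarization $\theta$ of an algebraic representative $(A,G)$ is an {\em incidence polarization} if, for every family $(T,z)$,
\begin{equation}\label{eq:incidence}
(G\circ f_z)^*\theta=(-1)^{n+1}z^t\circ z\,.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $X$ be verepresentable. Then $(J(X),AJ)$ is the algebraic representative of $A^{n+1}(X)$, and its incidence polarization is
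$$\theta_X(v,w)=(-1)^{n+1}\int_Xv\cup w\qquad\text{for }v,w\in N(X)\,.$$
In particular, the pairing \eqref{eq:pairing} is non-degenerate.
\end{lemma}
\begin{proof}
Let $(A,G,\theta)$ be as above, and write $AJ=u\circ G$ with $u:A\to J(X)$ surjective. The image of $G$ is a sum of images of Jacobians of curves, hence an abelian subvariety. It is all of $A$ by the uniqueness in the universal property. Taking for $T$ a product of finitely many of these curves, we get a family $(T,z)$ for which $H_1(T,\bbQ)\to H_1(A,\bbQ)$ is onto. The map $AJ\circ f_z$ induces $z_*$ on $H_1(T,\bbQ)$. So \eqref{eq:transpose} and \eqref{eq:incidence} give
$$\theta(a,b)=(-1)^{n+1}\int_Xu(a)\cup u(b)\qquad\text{for }a,b\in H_1(A,\bbQ)\,.$$
Since $\theta$ is non-degenerate, $u$ is an isogeny. The cup product is integral on $H_1(J(X),\bbZ)$, so $(\deg u)^2$ divides $\det\theta=1$. Hence $u$ is an isomorphism.
\end{proof}

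\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
Write $d_X=2n+1$ and $d_Y=2m+1$. For $v\in N(X)$ and $w\in N(Y)$, the definitions of $\tau$ and $\sigma$ read
$$\tau v=\ch(\cE)_*(\Td(X)\cup v)\,,\qquad\sigma w=-\ch(\omega_X)\cup\ch(\cE^\vee)^t_*(\Td(Y)\cup w)\,.$$
The minus sign comes from the odd shift $[d_X]$.

By Definition~\ref{def:vere}(i), the spaces $N(X)$ and $N(Y)$ are concentrated in degrees $2n+1$ and $2m+1$. Every correspondence preserves $N(-)$, and cup product with an algebraic class is the action of a correspondence. Therefore algebraic classes of positive degree annihilate $N(X)$ and $N(Y)$, and the factors $\Td(X)$, $\Td(Y)$ and $\ch(\omega_X)$ can be dropped. For the same reason of degree, only the components of codimension $m+n+1$ of $\ch(\cE)$ and $\ch(\cE^\vee)$ contribute. Put $\gamma:=\ch_{m+n+1}(\cE)$. Since $\ch_k(\cE^\vee)=(-1)^k\ch_k(\cE)$, we obtain
$$\tau=\gamma_*\,,\qquad\sigma=(-1)^{m+n}\gamma^t_*\,.$$
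Lemma~\ref{lem:theta} and \eqref{eq:transpose} now give
\begin{equation}\label{eq:adjoint}
\theta_Y(\tau v,w)=(-1)^{m+1}\int_Xv\cup\gamma^t_*w=(-1)^{n+1}\int_Xv\cup\sigma w=\theta_X(v,\sigma w)\,.
\end{equation}
Taking $w=\tau v'$ and using $\sigma\tau=1$, we get $\tau^*\theta_Y=\theta_X$.

Finally, if $\bJ(\cT_Y^{\perp,\dg})=0$, then $\cT_Y^\perp$ is negligible by Lemma~\ref{lem:theta}. So $\tau$ is an isomorphism by Theorem~\ref{thm:1}(iii). \qed

\section{Proof of Proposition~\ref{prop:integral}}\label{sec:remaining}
We use three published results, none of which was needed above. Here $K^*$ denotes topological $K$-theory.
\begin{itemize}
\item[(V)] (Vial \cite[Thm.~4]{Vial}) Suppose that each $A^i(X)_\bbQ$ is spanned by the images of finitely many groups $A^1(C)_\bbQ$ under correspondences from curves. Then the rational Chow motive of $X$ is a sum of Tate motives and of twists of the motives $\mathfrak{h}_1(J_a^i(X))$. In particular $H^{\mathrm{odd}}(X,\bbQ)=N(X)$.
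\item[(K1)] (Atiyah-Hirzebruch \cite[\S2]{AH}) There is a spectral sequence $H^*(X,\bbZ)\Rightarrow K^*(X)$ whose differentials have odd degree $\geq3$ and torsion images. If $x$ has filtration $k$ and is represented by $a\in H^k(X,\bbZ)$, then $\ch(x)$ equals $a$ plus terms of higher degree.
\item[(K2)] (Atiyah-Hirzebruch \cite[\S3]{AH}) For $y\in K^1(X\times Y)$, the class $q_*(\ch(y)\cup p^*\Td(X))$ lies in $\ch\,K^1(Y)$.
\end{itemize}

Put $d:=d_X$. By items (i) and (iii) of Definition~\ref{def:vere}, (V) applies to $X$. Hence $H^{\mathrm{odd}}(X,\bbQ)=H^d(X,\bbQ)=N(X)$, and $\Lambda_X:=H_1(J(X),\bbZ)$ is $H^d(X,\bbZ)$ modulo torsion. The torsion hypothesis then gives $H^k(X,\bbZ)=0$ for odd $k<d$. We claim that
$$\Lambda_X=\ch\,K^1(X)\,.$$
Indeed, every element of $K^1(X)$ has filtration at least $d$, so $\ch\,K^1(X)\subset\Lambda_X$ by (K1). Conversely, by Poincar\'e duality the torsion subgroups of $H^j(X,\bbZ)$ and $H^{2d+1-j}(X,\bbZ)$ are isomorphic. So $H^j(X,\bbZ)$ is torsion-free for even $j\geq d+3$. By (K1) and induction on the page, every differential with target in such a degree vanishes. Thus each class in $H^d(X,\bbZ)$ survives, and its image in $\Lambda_X$ is the Chern character of an element of $K^1(X)$. This proves the claim, and the same argument applies to $Y$.

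For $x\in K^1(X)$ we have $\tau(\ch\,x)=q_*(\ch(p^*x\cdot[\cE])\cup p^*\Td(X))$. So $\tau\Lambda_X\subset\Lambda_Y$ by (K2), and likewise $\sigma\Lambda_Y\subset\Lambda_X$. Thus $\tau$ and $\sigma$ are homomorphisms. Since $\sigma\tau=1$, we have $J(Y)=\tau J(X)\times B$ with $B:=\ker\sigma$. By \eqref{eq:adjoint} the two factors are orthogonal for $\theta_Y$, so $\theta_Y$ is the product of $\theta_X$ and a principal polarization of $B$. If $\bJ(\cT_Y^{\perp,\dg})=0$, then $B=0$ by Theorem~\ref{thm:2}. \qed

\end{document}
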